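\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}[de]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{theo}[de]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}^{\perp}}
\newcommand{\Hol}{\mathrm{Hol}^{\perp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oM}{\overline{M}}

\title{Normal holonomy groups of timelike submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
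\maketitle

\begin{abstract}
By a theorem of Olmos, the restricted normal holonomy group of a submanifold
of Euclidean space acts, up to a trivial summand, as the isotropy
representation of a symmetric space. We show that this is false for timelike
submanifolds of Minkowski space, where $SU(m)$, $m\ge 3$, and $G_2$ occur, and
we find the theorem which takes its place: for a timelike submanifold of any
conformally flat Lorentzian manifold the restricted normal holonomy group is a
Riemannian holonomy group, and in particular compact and polar. For
submanifolds of index two, every connected Lie subgroup of $SO(r)$ occurs.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The normal bundle of a submanifold carries a metric connection, whose holonomy
group is called the normal holonomy group. In Riemannian space forms its
structure is described by the normal holonomy theorem of Olmos \cite{Olm90}.
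The restricted normal holonomy group is compact, and on the orthogonal
complement of its fixed vectors it acts as an \emph{s-representation}, i.e.\ as
the isotropy representation of a semisimple Riemannian symmetric space. So only
a part of Berger's list \cite{Ber55} appears. The groups $SU(m)$, $Sp(m)$,
$G_2$ and $Spin(7)$, which belong to Ricci-flat metrics, are missing. Much of
submanifold geometry rests on this theorem \cite{BCO16}, and so does a
geometric proof of Berger's theorem \cite{Olm05}.

The normal curvature $R^\perp$ takes tangent vectors as arguments and acts on
normal vectors. Hence it obeys no first Bianchi identity. Olmos replaces it by
the tensor
\begin{equation}\label{olmos}
\la{\cal R}(\xi,\eta)\zeta,\theta\ra\ =\
\tr\big([A_\xi,A_\eta]\,[A_\zeta,A_\theta]\big),
\end{equation}
in which $A_\xi$ is the shape operator of the normal vector $\xi$. This is an
algebraic curvature tensor on the normal space. For a Euclidean tangent space
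it has two further properties: its values span the same space as those of
$R^\perp$, and its scalar curvature vanishes only if $R^\perp$ does. They make
Simons' theory of holonomy systems \cite{Sim62} applicable.

In a Lorentzian ambient space one meets two kinds of non-degenerate
submanifolds.
\begin{description}
\item[Spacelike submanifolds:] Here the values of (\ref{olmos}) still span
those of $R^\perp$, and the difficulty lies in the indefinite normal bundle.
This case was studied by Olmos and Will \cite{OW01} and by L\"arz \cite{Lar08}.
\item[Timelike submanifolds:] Here the normal bundle is Euclidean, but the
trace form in (\ref{olmos}) is indefinite, and both properties are lost. The
tensor $\cal R$ can vanish where $R^\perp$ does not. Di Scala and Vittone
\cite{DV17} obtained Olmos' conclusion for a special class in anti-de Sitter
space, the Hopf lifts of coisotropic submanifolds of complex hyperbolic space.
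\end{description}
This raises the question whether the normal holonomy theorem holds for timelike
submanifolds and, if it does not, whether the group is restricted at all. To
our knowledge this has not been answered, not even with regard to compactness.

A comparable difficulty arose in the intrinsic theory. The orthogonal part of
a Lorentzian holonomy algebra is not a priori spanned by curvature tensors.
Leistner \cite{Lei03} got around this by working with linear maps
$Q:E\to\g\subset\so(E)$ that satisfy
\[
\la Q(u)v,w\ra+\la Q(v)w,u\ra+\la Q(w)u,v\ra\ =\ 0 .
\]
He called $\g$ a \emph{weak-Berger algebra} if it is spanned by the values of
such maps, and he proved that for Euclidean $E$ these algebras are Riemannian
holonomy algebras (\cite{Lei03} for unitary and for simple algebras,
\cite{Lei07} in general).

We carry this idea over to submanifolds, although there is no parallel null
line in our situation. The link is the observation that for every tangent
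vector $X$ the map
\[
\zeta\ \longmapsto\ R^\perp(A_\zeta X,X)
\]
satisfies Leistner's identity. It is cubic in the shape operators, whereas
(\ref{olmos}) is quartic, and in Lorentzian signature it still detects all of
$R^\perp$. We prove the following.
\begin{enumerate}
\item The restricted normal holonomy group of a timelike submanifold of a
conformally flat Lorentzian manifold is a Riemannian holonomy group. It has
the same orbits as an s-representation, up to a trivial summand (theorem
\ref{main} and corollary \ref{polar}).
\item It need not be an s-representation. For $m\ge3$ there is a geodesically
complete timelike graph in $\R^{1,3m-1}$ with normal holonomy group $SU(m)$,
and there is a three-dimensional timelike submanifold of $\R^{1,9}$ with normal
holonomy group $G_2$ (theorem \ref{examples}).
\item The first statement has no analogue in higher index. Every connected Lie
subgroup of $SO(r)$, closed or not, is the normal holonomy group of a
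submanifold of index two in a flat space (theorem \ref{indextwo}).
\end{enumerate}

Section \ref{s1} collects what we need about normal connections and weak-Berger
algebras. The three statements are proved in sections \ref{s2}, \ref{s3} and
\ref{s4}. In section \ref{s3} we also give conditions under which Olmos'
conclusion survives. The appendix contains some standard facts about the
special holonomy algebras.

We do not obtain the exact list of the groups which occur. We leave open
whether $Sp(m)$, including $Sp(1)=SU(2)$, and $Spin(7)$ are realised. Nor do we
discuss which s-representations are realised. Those which occur in Euclidean
space (see \cite{HO92}) also occur in Minkowski space, by taking the product
with a time axis.

\section{Normal holonomy and weak-Berger algebras}\label{s1}

\subsection{Basic properties}

Throughout, $\oM$ is a locally conformally flat semi-Riemannian manifold and
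$M\subset\oM$ is a connected submanifold with non-degenerate induced metric. The
\emph{index} of $M$ is the index of this metric. We call $M$ \emph{timelike} if
both $M$ and $\oM$ have index one. The normal bundle $\nu M$ is then positive
definite.

The shape operators and the normal connection are defined by
$\overline\nabla_X\xi=-A_\xi X+\nabla^\perp_X\xi$. Each $A_\xi$ is self-adjoint.
The curvature tensor of $\oM$ is the Kulkarni--Nomizu product of the metric
with a symmetric tensor. So $\la\overline R(X,Y)\xi,\eta\ra=0$ for tangent $X,Y$
and normal $\xi,\eta$, and the Ricci equation reads
\begin{equation}\label{ricci}
\la R^\perp(X,Y)\xi,\eta\ra\ =\ \la[A_\xi,A_\eta]X,Y\ra .
\end{equation}

We write $\Hol_p$ for the restricted holonomy group of $\nabla^\perp$ at $p$ and
$\hol_p$ for its Lie algebra. By the theorem of Ambrose and Singer \cite{AS53},
\begin{equation}\label{as}
\hol_p\ =\ \spn\big\{\tau_\gamma^{-1}\circ R^\perp(X,Y)\circ\tau_\gamma\big\},
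\end{equation}
where $\gamma$ runs through the paths from $p$ to points $q\in M$, $\tau_\gamma$ is
normal parallel transport, and $X,Y\in T_qM$.

If the metric of $\oM$ is multiplied by $e^{2f}$, then $\nabla^\perp$ changes to
$\nabla^\perp+df$, and $\xi\mapsto e^{-f}\xi$ is a parallel isometry from the old
normal bundle to the new one. Thus normal holonomy is conformally invariant.

\subsection{Weak-Berger algebras}

\begin{de}[\cite{Lei03}]
Let $E$ be a real vector space with a non-degenerate scalar product and
$\g\subset\so(E)$ a subalgebra. The elements of
\[
{\cal B}(\g)=\big\{Q\in E^*\otimes\g\ \big|\
\la Q(u)v,w\ra+\la Q(v)w,u\ra+\la Q(w)u,v\ra=0\big\}
\]
are called \textbf{weak curvature tensors}. If their values span $\g$, then $\g$
is a \textbf{weak-Berger algebra}.
\end{de}

The following splitting is known from Lorentzian holonomy \cite{BI93,Lei07}.
We include the short argument.

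\begin{prop}\label{split}
Let $E$ be Euclidean and $\g\subset\so(E)$ weak-Berger. Then there are an
orthogonal decomposition $E=E_0\oplus E_1\oplus\dots\oplus E_l$ and a
decomposition into ideals $\g=\g_1\oplus\dots\oplus\g_l$, where
$\g_i\subset\so(E_i)$ is an irreducible weak-Berger algebra which annihilates
$E_j$ for $j\ne i$.
\end{prop}

\begin{proof}
Let $E_0$ be the space annihilated by $\g$, split its orthogonal complement
orthogonally into irreducible submodules $E_i$, and put $\g_i=\g\cap\so(E_i)$.
Let $Q\in{\cal B}(\g)$, $u\in E_i$ and $v,w\in E_j$ with $j\neq i$. The last two
terms of the cyclic sum vanish, so $Q(u)$ annihilates $E_j$. Hence $Q(E_0)=0$
and $Q(E_i)\subset\g_i$ for $i\geq1$. It follows that $\g$ is the sum of the
$\g_i$ and that $\g_i$ is spanned by the values of the maps
$Q|_{E_i}\in{\cal B}(\g_i)$.
\end{proof}

We use two classification results.

\begin{theo}[\cite{Lei03,Lei07}, see also \cite{Gal12}]\label{leistner}
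An irreducible weak-Berger algebra on a Euclidean space is the holonomy algebra
of a Riemannian manifold.
\end{theo}

\begin{theo}[\cite{Ber55}, see {\cite[Chapter 10]{Bes87}}]\label{berger}
An irreducible Riemannian holonomy algebra is either the isotropy algebra of an
irreducible Riemannian symmetric space or one of
\begin{equation}\label{rf}
\begin{gathered}
\su(m)\subset\so(2m),\quad \mf{sp}(m)\subset\so(4m)\quad(m\ge2),\\
\g_2\subset\so(7),\quad\mf{spin}(7)\subset\so(8).
\end{gathered}
\end{equation}
\end{theo}

We say that the algebras (\ref{rf}) are of \textbf{Ricci-flat type}. They are not
s-representations, because by lemma \ref{spinor} a symmetric space with such an
isotropy algebra would be Ricci-flat and hence flat.

\section{The normal holonomy algebra in index one}\label{s2}

\subsection{Weak curvature tensors from shape operators}

Fix $q\in M$. For $X\in T_qM$ we define
\[
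Q_X:\nu_qM\longrightarrow\hol_q,\qquad Q_X(\zeta)=R^\perp(A_\zeta X,X).
\]
The first lemma holds in every signature.

\begin{lem}\label{weak}
$Q_X\in{\cal B}(\hol_q)$.
\end{lem}

\begin{proof}
For normal vectors $\xi_1,\xi_2,\xi_3$ put $A_i=A_{\xi_i}$. By (\ref{ricci}) we
have $\la Q_X(\xi_3)\xi_1,\xi_2\ra=\la[A_1,A_2]A_3X,X\ra$. The cyclic sum is
therefore $\la PX,X\ra$ with
\[
P=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,
A_{\sigma(1)}A_{\sigma(2)}A_{\sigma(3)} .
\]
Taking the adjoint reverses the order of the three self-adjoint factors, and
this is an odd permutation. Hence $P^*=-P$ and $\la PX,X\ra=0$.
\end{proof}

\subsection{The span of their values}

The index enters through the next lemma.

\begin{lem}\label{central}
Let $T$ be a Euclidean or Lorentzian vector space and $\cal A$ a set of
endomorphisms of $T$. Let $S$ be a skew-adjoint endomorphism which commutes with
$\cal A$ and is a linear combination of commutators of elements of $\cal A$. Then
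$S=0$.
\end{lem}

\begin{proof}
For $A,A'\in\cal A$ and $k\geq0$ we have $S^k[A,A']=[S^kA,A']$. So
$\tr S^{k+1}=0$ for all $k\ge0$, and $S$ is nilpotent. In the Euclidean case this
gives $S=0$.

Let $T$ be Lorentzian and suppose $S\ne0$. The space $\im S\cap\ker S$ is
non-zero by nilpotency, and it is totally null because $\ker S=(\im S)^\perp$.
So it is a null line $\R\ell$. On the Euclidean space $\ell^\perp/\R\ell$ the map
induced by $S$ is skew and nilpotent, hence zero. Therefore $S\ell=0$ and
$S(\ell^\perp)\subset\R\ell$. After rescaling $\ell$ this means
\[
SX=\la e,X\ra\ell-\la\ell,X\ra e
\]
with a spacelike unit vector $e\perp\ell$. The plane $\Pi=\im S$ has the basis
$\ell,e$, and $Se=\ell$, $S\ell=0$.

Every $A\in\cal A$ preserves $\Pi$, and $A|_\Pi$ commutes with the Jordan block
$S|_\Pi$. So $A|_\Pi$ is a linear combination of the identity and $S|_\Pi$.
Consequently all commutators $[A,A']$ vanish on $\Pi$, and so does $S$. This
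contradicts $Se=\ell$.
\end{proof}

\begin{prop}\label{span}
If $M$ has index at most one, then at every point $q\in M$
\[
\spn\{Q_X(\zeta)\mid X\in T_qM,\ \zeta\in\nu_qM\}\ =\
\spn\{R^\perp(X,Y)\mid X,Y\in T_qM\}.
\]
\end{prop}

\begin{proof}
The left hand side is contained in the right hand side. Let $\phi$ be a linear
form on $\so(\nu_qM)$ which vanishes on the left hand side. We can write
$\phi(U)=\sum_i\la U\xi_i,\eta_i\ra$ with suitable normal vectors $\xi_i,\eta_i$.
Put $S=\sum_i[A_{\xi_i},A_{\eta_i}]$. This endomorphism of $T_qM$ is
skew-adjoint, and (\ref{ricci}) gives
\[
\phi\big(R^\perp(X,Y)\big)=\la SX,Y\ra .
\]
By assumption $\la SA_\zeta X,X\ra=0$ for all $X$ and $\zeta$. Thus
\[
0=SA_\zeta+(SA_\zeta)^*=SA_\zeta-A_\zeta S .
\]
Lemma \ref{central}, applied to the set of all shape operators at $q$, yields
$S=0$. So $\phi$ vanishes on the right hand side as well.
\end{proof}

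\begin{rem}
The tensor (\ref{olmos}) does not have this spanning property. Take codimension
two, a null vector $\ell$ and a unit vector $e\perp\ell$. For an orthonormal basis
of the normal space let
\[
A_1X=\la e,X\ra e,\qquad A_2X=\la e,X\ra\ell+\la\ell,X\ra e .
\]
Then $[A_1,A_2]$ is non-zero and nilpotent. Hence $R^\perp\ne0$ but ${\cal R}=0$.
\end{rem}

\subsection{Consequences for the normal holonomy group}

\begin{prop}\label{wb}
If $M$ has index at most one, then $\hol_p$ is a weak-Berger algebra, whatever
the signature of the normal bundle.
\end{prop}

\begin{proof}
Let $\gamma$ be a path from $p$ to $q$ and $X\in T_qM$. The isometry $\tau_\gamma$
conjugates $\hol_p$ to $\hol_q$. So by lemma \ref{weak} the map
\[
\zeta\longmapsto\tau_\gamma^{-1}\circ Q_X(\tau_\gamma\zeta)\circ\tau_\gamma
\]
belongs to ${\cal B}(\hol_p)$. By proposition \ref{span} and (\ref{as}), the
values of these maps span $\hol_p$.
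\end{proof}

\begin{theo}\label{main}
Let $M$ be a connected timelike submanifold of a locally conformally flat
Lorentzian manifold. Then there are an orthogonal decomposition and a product
decomposition
\[
\nu_pM=E_0\oplus E_1\oplus\dots\oplus E_l,\qquad
\Hol_p=H_1\times\dots\times H_l,
\]
such that $H_i$ acts irreducibly on $E_i$ and trivially on the other summands.
Each $H_i\subset SO(E_i)$ is an s-representation or one of $SU(m)$, $Sp(m)$,
$G_2$, $Spin(7)$ in its standard representation. In particular $\Hol_p$ is
compact, and it is the restricted holonomy group of a Riemannian manifold.
\end{theo}

\begin{proof}
The normal space is Euclidean. By propositions \ref{wb} and \ref{split},
$\hol_p$ is a direct sum of irreducible weak-Berger algebras
$\g_i\subset\so(E_i)$. Theorems \ref{leistner} and \ref{berger} identify the
$\g_i$. The corresponding connected subgroups $H_i\subset SO(E_i)$ are compact,
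and their product is the connected group with Lie algebra $\hol_p$. It is the
restricted holonomy group of a Riemannian product, with a flat factor for $E_0$.
\end{proof}

\begin{cor}\label{polar}
On $E_0^\perp$ the group $\Hol_p$ has the same orbits as an s-representation. In
particular it acts polarly on $\nu_pM$.
\end{cor}

\begin{proof}
A factor of Ricci-flat type is transitive on the unit sphere of $E_i$, so it can
be replaced by $SO(E_i)$ without changing the orbits. S-representations are
polar, see \cite{BCO16}.
\end{proof}

\section{Factors of Ricci-flat type}\label{s3}

We now ask whether the additional groups in theorem \ref{main} are really
needed. In several natural situations they are not, and this tells us where to
look for examples.

\subsection{Obstructions}

\begin{prop}\label{obstruction}
Let $M$ be as in theorem \ref{main}. Suppose that at each point one of the
following holds:
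\begin{enumerate}
\item $\dim M=2$;
\item there is a timelike tangent vector $X$ with $R^\perp(X,\cdot)=0$;
\item the shape operators have a common null eigenvector.
\end{enumerate}
Then $\Hol_p$ acts on $E_0^\perp$ as an s-representation.
\end{prop}

\begin{proof}
Suppose that the factor $\g_i\subset\so(E_i)$ is of Ricci-flat type. Transport it
along any path to a point $q$, and keep the notation. We show that
$R^\perp(X,Y)|_{E_i}=0$ for all $X,Y\in T_qM$. By (\ref{as}) this gives the
contradiction $\g_i=0$. From now on all normal vectors lie in $E_i$.

The restriction of (\ref{olmos}) to $E_i$ satisfies the first Bianchi identity.
This follows from the Jacobi identity, since the right hand side of
(\ref{olmos}) equals $\tr([[A_\xi,A_\eta],A_\zeta]A_\theta)$. If $X_j$ is an
orthonormal basis of $T_qM$ with signs $\varepsilon_j$, then (\ref{ricci}) gives
\[
{\cal R}(\xi,\eta)|_{E_i}=\sum_j\varepsilon_j\,
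R^\perp\big([A_\xi,A_\eta]X_j,X_j\big)\big|_{E_i}\ \in\ \g_i .
\]
By lemma \ref{spinor} the scalar curvature vanishes. For an orthonormal basis
$\xi_a$ of $E_i$ this says
\begin{equation}\label{scal}
\sum_{a,b}\tr\big([A_{\xi_a},A_{\xi_b}]^2\big)=0 .
\end{equation}

\emph{Case 1.} The trace-free self-adjoint operators on $T_qM$ form a plane, with
a basis $S_1,S_2$. So $[A_\xi,A_\eta]=(a_1\wedge a_2)(\xi,\eta)\,[S_1,S_2]$ for two
linear forms $a_1,a_2$ on $E_i$. Hence $R^\perp(X,Y)|_{E_i}$ has rank at most two,
and it vanishes by lemma \ref{spinor}.

\emph{Case 2.} All commutators annihilate $X$, so they are skew endomorphisms of
the Euclidean space $X^\perp$. By (\ref{scal}) they vanish.

\emph{Case 3.} Let $A_\xi\ell=a(\xi)\ell$ with $\ell$ null. Then $A_\xi$ preserves
$\R\ell\subset\ell^\perp$ and induces a symmetric operator $\bar A_\xi$ on the
Euclidean space $\ell^\perp/\R\ell$. Commutators act trivially on $\R\ell$ and on
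$T_qM/\ell^\perp$. Thus (\ref{scal}) holds for the $\bar A_\xi$, and they commute.
Lift a common eigenbasis to vectors $e_j\in\ell^\perp$. Then
$A_\xi e_j=d_j(\xi)e_j+b_j(\xi)\ell$ with linear forms $d_j,b_j$, and
\[
[A_\xi,A_\eta]\,e_j=\big((a-d_j)\wedge b_j\big)(\xi,\eta)\,\ell,\qquad
[A_\xi,A_\eta]\,\ell=0 .
\]
So $R^\perp(e_j,Y)|_{E_i}$ has rank at most two and vanishes, and
$R^\perp(\ell,Y)|_{E_i}=0$. Since the $e_j$ and $\ell$ span a hyperplane, this
proves the claim.
\end{proof}

\subsection{Timelike submanifolds from immersions of space forms}

Let $0\le\kappa<1$ and $k\geq2$. For $\kappa=0$ put $N=W=\R^k$. For $\kappa>0$ let
$N$ be the sphere of radius $\kappa^{-1/2}$ in $W=\R^{k+1}$. Suppose we are given
an isometric immersion
\[
x:N\longrightarrow S(V)
\]
into the unit sphere of a Euclidean space $V$, with normal bundle $\nu N$ and
second fundamental form $\beta$. At each $y\in N$ we have
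$V=\R x\oplus dx(T_yN)\oplus\nu_yN$. We regard $\beta$ as a one-form $\Theta$ on $N$
with values in $\so(V)$: the endomorphism $\Theta(X)$ annihilates $x$, maps
$\nu_yN$ into $dx(T_yN)$, and satisfies
\[
\Theta(X)\,dx(Y)=\beta(X,Y).
\]
Let $\mf b\subset\so(V)$ be the Lie algebra generated by all the values of
$\Theta$.

Define functions of a variable $\rho$ by
\[
c=\cos(\sqrt\kappa\,\rho),\qquad s=\frac{\sin(\sqrt\kappa\,\rho)}{\sqrt\kappa},
\qquad D=\sqrt{c^2+s^2},
\]
where $c=1$ and $s=\rho$ if $\kappa=0$. They satisfy $ds/d\rho=c$,
$dc/d\rho=-\kappa s$, $c^2+\kappa s^2=1$ and $D^2=1+(1-\kappa)s^2$. Let $\rho(t)$
be a solution of
\begin{equation}\label{ode}
\dot\rho=\sqrt{1-\kappa}\ \frac{s}{D}
\end{equation}
on an open interval $I$ on which $s>0$ and $c>0$. Then $\dot\rho>0$ and
\begin{equation}\label{boost}
1-\dot\rho^2=D^{-2}.
\end{equation}

We equip $\R\times W\times V$ with the Minkowski metric in which the first factor
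is time, and consider the embedding
\[
F:I\times N\longrightarrow\R\times W\times V,\qquad
F(t,y)=\big(t,\ c\,y,\ s\,x(y)\big).
\]
For $\kappa=0$ let $\oM$ be the whole Minkowski space. For $\kappa>0$ let $\oM$ be
the product of $\R$ with the sphere of radius $\kappa^{-1/2}$ in $W\times V$. In
both cases $\oM$ is locally conformally flat and contains the image $M$ of $F$,
with codimension $\dim V$. From
\[
\partial_tF=(1,\,-\kappa s\dot\rho\,y,\ c\dot\rho\,x),\qquad
dF(X)=(0,\ cX,\ s\,dx(X))
\]
we obtain the induced metric
\begin{equation}\label{metric}
-D^{-2}dt^2+D^2g_N .
\end{equation}
So $M$ is timelike.

\begin{lem}\label{connection}
The normal bundle of $M$ in $\oM$, with its metric and connection, is isomorphic
to the trivial bundle $M\times V$ with the connection
\[
d+(\lambda-1)\,\Theta,\qquad\text{where }\lambda=c/D .
\]
The function $\dot\lambda$ vanishes nowhere.
\end{lem}

\begin{proof}
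At the point $(t,y)$ define a linear map $\Phi$ on $V$ by
\begin{align*}
\Phi(x)&=D\,(\dot\rho,\ -\kappa s\,y,\ c\,x),\\
\Phi(dx(Y))&=D^{-1}(0,\ -sY,\ c\,dx(Y))&&\text{for }Y\in T_yN,\\
\Phi(\eta)&=(0,\ 0,\ \eta)&&\text{for }\eta\in\nu_yN .
\end{align*}
Using $\kappa^2|y|^2=\kappa$, $\kappa\la y,Y\ra=0$ and (\ref{boost}), one sees that
these vectors are tangent to $\oM$ and orthogonal to $M$, and that $\Phi$ is
isometric. So $\Phi$ identifies $V$ with the normal space. The normal connection
is computed by differentiating in Minkowski space and pairing with normal
vectors.

Let $X,Y,Z$ be vector fields on $N$ and $\eta,\eta'$ sections of $\nu N$. Then
\begin{align*}
\la\partial_X\Phi(x),\Phi(dx(Y))\ra&=(\kappa s^2+c^2)\la X,Y\ra=\la X,Y\ra,\\
\la\partial_X\Phi(x),\Phi(\eta)\ra&=0,\\
\la\partial_X\Phi(dx(Y)),\Phi(dx(Z))\ra&=D^{-2}(s^2+c^2)\la\nabla_XY,Z\ra
=\la\nabla_XY,Z\ra,\\
\la\partial_X\Phi(dx(Y)),\Phi(\eta)\ra&=\lambda\,\la\beta(X,Y),\eta\ra,\\
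\la\partial_X\Phi(\eta),\Phi(\eta')\ra&=\la\partial_X\eta,\eta'\ra .
\end{align*}
Except for the factor $\lambda$ in the fourth line, these are the coefficients of
the trivial connection $d$ on $N\times V$. Hence
$\Phi^{-1}\nabla^\perp_X\Phi=\partial_X+(\lambda-1)\Theta(X)$.

In the direction of $t$ we have $\partial_t\Phi(\eta)=0$. The vector
$\partial_t\Phi(x)$ is orthogonal to $\Phi(dx(Y))$ and to $\Phi(\eta)$. The
expression $\la\partial_t\Phi(dx(Y)),\Phi(dx(Z))\ra$ is a multiple of $\la Y,Z\ra$,
and it is skew in $Y,Z$ because $\Phi$ is isometric, so it vanishes. Hence
$\Phi^{-1}\nabla^\perp_{\partial_t}\Phi=\partial_t$.

Finally $\lambda^{-2}=1+(s/c)^2$, where $s/c$ is positive and has the positive
$t$-derivative $\dot\rho/c^2$.
\end{proof}

\begin{prop}\label{generated}
The normal holonomy algebra of $M$ is $\mf b$. If $x$ is real analytic, the same
is true for every non-empty connected open subset of $M$.
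\end{prop}

\begin{proof}
We use the trivialisation of lemma \ref{connection}. The connection form has
values in $\mf b$, so $\hol_q\subset\mf b$ for all $q\in M$. Conversely,
\[
R^\perp(\partial_t,X)=\dot\lambda\,\Theta(X),
\]
so $\Theta(X)\in\hol_q$ for $q=(t,y)$ and all $X\in T_yN$. The algebras $\hol_q$
form a subbundle of $M\times\so(V)$ which is parallel for the induced connection.
For a section $S$ of it, this means that $\partial_tS$ and
$\partial_XS+(\lambda-1)[\Theta(X),S]$ are again sections. The bracket
$[\Theta(X),S]$ is a section too, and hence so is $\partial_XS$. Therefore the
subspace $\hol_q\subset\so(V)$ does not depend on $q$. It contains all the values
of $\Theta$, so it equals $\mf b$.

For a connected open subset the same argument gives the algebra generated by
the values of $\Theta$ over an open subset of $N$. If $x$ is analytic, these
values have the same linear span as the values over all of $N$.
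\end{proof}

\begin{rem}
With a spacelike $t$-axis, (\ref{boost}) would have to be replaced by
$1+\dot\rho^2=D^{-2}$. This has no solution, since $D>1$. So the construction has
no Riemannian counterpart, in agreement with Olmos' theorem.
\end{rem}

Suppose that a group $K$ acts isometrically on $N$ and orthogonally on $V$, and
that $x$ is equivariant. Then $\Theta$ is equivariant, so $K$ normalises $\mf b$.
We apply this to two classical immersions.

\subsection{The algebras \texorpdfstring{$\su(m)$}{su(m)}}

We take the link of the special Lagrangian cone of Harvey and Lawson
\cite{HL82}. Let $m\ge3$, $\kappa=0$, $V=\C^m$ and
\[
N=\Big\{y\in\R^m\ \Big|\ \sum_j y_j=0\Big\},\qquad
x(y)=\frac1{\sqrt m}\big(e^{i\sqrt m\,y_1},\dots,e^{i\sqrt m\,y_m}\big).
\]
This is an isometric immersion. It is equivariant, with the translations of $N$
acting on $V$ through the diagonal maximal torus of $SU(m)$.

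\begin{lem}\label{su}
For this immersion $\mf b=\su(m)$.
\end{lem}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$, and let $\pi$ be the orthogonal projection
of $\R^m$ onto $N=\mathbf 1^\perp$. At $y=0$ the tangent space is $iN$ and the
normal space in the sphere is $N\oplus i\R\mathbf 1$. For $X\in N$ put
\[
C_X=\pi\circ\operatorname{diag}(X)\circ\pi
=\operatorname{diag}(X)-\tfrac1m\big(X\mathbf 1^{\mathsf T}+\mathbf 1X^{\mathsf T}\big).
\]
This matrix is real, symmetric and trace-free, and $C_X\mathbf 1=0$. At $y=0$ we
have $dx(Y)=iY$ and $\partial_X\partial_Yx=-\sqrt m\,\operatorname{diag}(X)Y$. Hence
$\beta(X,Y)=-\sqrt m\,C_XY$, and
\[
\Theta(X)=i\sqrt m\,C_X\ \in\ \su(m).
\]
By equivariance $\mf b\subset\su(m)$, and $\mf b$ is normalised by the maximal
torus. So $\mf b^\C$ contains the root space of the $(j,l)$-entry, $j\ne l$, as
soon as this entry is non-zero for some $C_X$. The entry is $-(X_j+X_l)/m$, and
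for $m\geq3$ it does not vanish identically on $N$. Thus $\mf b^\C$ contains all
root spaces.
\end{proof}

\subsection{The algebra \texorpdfstring{$\g_2$}{g2}}

We take the Bor\r{u}vka sphere in $S^6$, which is known to be pseudoholomorphic
\cite{Bry82,Sek83}. Let $V=\R^7$, and let $K\cong SO(3)$ be the subgroup of $G_2$
described in lemma \ref{principal}, with circle subgroup $K_0$ and weight spaces
$V_j\subset V^\C$. Choose a real unit vector $v_0\in V_0$ and define
\[
x:K/K_0=S^2\longrightarrow S(V),\qquad x(aK_0)=av_0 .
\]
Let $L_1,L_2,L_3$ be the standard generators of $\so(3)$, with $L_3$ tangent to
$K_0$. On the seven-dimensional irreducible module we have
$L_1^2+L_2^2+L_3^2=-12$. Since $L_3v_0=0$, this gives $|L_1v_0|^2=|L_2v_0|^2=6$.
Hence $x$ is an isometric immersion of the sphere of radius $\sqrt6$, and
$\kappa=1/6$.

\begin{lem}\label{g2}
For this immersion $\mf b=\g_2$.
\end{lem}

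\begin{proof}
At the base point the complexified tangent space is $V_1\oplus V_{-1}$, and the
complexified normal space in the sphere is
$V_2\oplus V_{-2}\oplus V_3\oplus V_{-3}$. Let $X$ be the tangent vector generated
by $Z\in\spn\{L_1,L_2\}$. Along the curve $\exp(tZ)v_0$ the field
$\exp(tZ)\,dx(Y)$ is tangent, so $\beta(X,Y)$ is the normal component of
$Z\,dx(Y)$. Thus $\Theta(X)$ is the part of $Z$ which interchanges tangent and
normal space. As $Z$ maps $V_j$ into $V_{j-1}\oplus V_{j+1}$, this is the
endomorphism $Z'$ of lemma \ref{principal}. It lies in $\g_2$, and for $Z\neq0$ it
does not lie in the Lie algebra $\mf k$ of $K$.

By equivariance $\mf b$ is a $K$-invariant subalgebra of $\g_2$ which is not
contained in $\mf k$. The last part of lemma \ref{principal} gives $\mf b=\g_2$.
\end{proof}

\subsection{Consequences for timelike submanifolds of Minkowski space}

\begin{theo}\label{examples}
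The normal holonomy theorem of Olmos does not hold for timelike submanifolds of
Minkowski space. More precisely:
\begin{enumerate}
\item For every $m\ge3$ there is an analytic, geodesically complete, timelike
submanifold of $\R^{1,3m-1}$ which is an entire graph over $\R^{1,m-1}$ and has
normal holonomy group $SU(m)\subset SO(2m)$.
\item There is an analytic three-dimensional timelike submanifold of $\R^{1,9}$
with normal holonomy group $G_2\subset SO(7)$.
\end{enumerate}
\end{theo}

\begin{proof}
1.) For $\kappa=0$, equation (\ref{ode}) reads $\dot\rho=\rho/\sqrt{1+\rho^2}$. A
positive solution is defined on all of $\R$ and maps it onto $(0,\infty)$. So
$F(t,y)=(t,y,\rho(t)x(y))$ is an entire graph. It is simply connected, and by
proposition \ref{generated} and lemma \ref{su} its normal holonomy group is
$SU(m)$.

With $\sigma=\log\rho\in\R$ the metric (\ref{metric}) becomes
$-d\sigma^2+(1+e^{2\sigma})|dy|^2$. Along a geodesic, the vector
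$P=(1+e^{2\sigma})y'$ and the number $-\sigma'^2+|P|^2/(1+e^{2\sigma})$ are
constant. Hence $y'$ and $\sigma'$ are bounded, and the geodesic is complete.

2.) Proposition \ref{generated} and lemma \ref{g2} give an analytic timelike
submanifold $I\times S^2$ of $\R\times S^9$ all of whose connected open subsets
have normal holonomy algebra $\g_2$. We map a small simply connected open subset
into $\R^{1,9}$ by an analytic conformal chart. This does not change the normal
holonomy.
\end{proof}

\begin{rem}
By conformal invariance, these groups also occur for timelike submanifolds of
de Sitter and anti-de Sitter space. The examples for $SU(3)$ and $G_2$ have
dimension three, which is the smallest possible by proposition
\ref{obstruction}.
\end{rem}

\section{Submanifolds of index two}\label{s4}

Lemma \ref{central} relies on the fact that a non-zero nilpotent element of the
Lorentz algebra has non-zero square. This fails in index two, and we show that
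no restriction on the normal holonomy remains. The method is to write a given
connection as the induced connection of a subbundle of a trivial bundle, as
Narasimhan and Ramanan do \cite{NR61}. Galaev \cite{Gal04} found a similar loss
of rigidity for the intrinsic holonomy in index two.

\begin{theo}\label{indextwo}
Let $E$ be a Euclidean space and $H\subset SO(E)$ a connected Lie subgroup. Then
$H$ is the normal holonomy group of a contractible analytic submanifold of index
two, with positive definite normal bundle, in a flat space of index two.
\end{theo}

\begin{proof}
Let $S_1,\dots,S_n$ be a basis of the Lie algebra $\mf h$ of $H$, and put $S_0=0$
and
\[
a_j(u)=u^j\big(1+u^2+\dots+u^{2n}\big)^{-1/2},\qquad j=0,\dots,n .
\]
Then $\sum_ja_j^2=1$. For $u=(u_1,u_2)\in\R^2$ we obtain a linear isometric
embedding
\[
\iota(u):E\to E^{n+1},\qquad
\iota(u)\xi=\big(a_j(u_1)\exp(u_2S_j)\,\xi\big)_{j=0,\dots,n},
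\]
and
\[
\omega:=\iota^{\mathsf T}d\iota=\sum_{j=1}^na_j(u_1)^2S_j\,du_2 .
\]

On $\R^2\times\R^2\times E^{n+1}$, with coordinates $(u,v,w)$, we take the flat
metric $2\,du_1dv_1+2\,du_2dv_2+|dw|^2$ and define
\[
M=\{(u,v,w)\mid\iota(u)^{\mathsf T}w=0\}.
\]
This is a vector bundle over $\R^2$, cut out by the functions
$f_\xi=\la\iota(u)\xi,w\ra$ with $\xi\in E$. Their gradients are
\[
\hat\xi=\iota(u)\xi+\sum_{i=1}^2\frac{\partial f_\xi}{\partial u_i}\,\partial_{v_i}.
\]
The constant fields $\partial_{v_i}$ span a totally null plane orthogonal to
$E^{n+1}$. Therefore
\[
\la\hat\xi,\hat\eta\ra=\la\xi,\eta\ra,\qquad
\la d\hat\xi,\hat\eta\ra=\la\omega\xi,\eta\ra .
\]
So $M$ has index two, and its normal bundle is $M\times E$ with the connection
$d+\omega$. In particular the normal holonomy algebra is contained in $\mf h$.

Along the line $u_2=0$, $v=0$, $w=0$ the parallel transport is trivial, and
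\[
R^\perp(\partial_{u_1},\partial_{u_2})=\sum_{j=1}^n(a_j^2)'(u_1)\,S_j .
\]
The functions $a_0^2,\dots,a_n^2$ are linearly independent and have sum one.
Hence $(a_1^2)',\dots,(a_n^2)'$ are linearly independent, and these curvature
endomorphisms span $\mf h$. By (\ref{as}) the normal holonomy algebra is $\mf h$.
As $M$ is simply connected, the group is $H$.
\end{proof}

Products with a negative definite vector space give the same result in every
index greater than two.

\appendix
\section{Algebras of Ricci-flat type}

Here we recall the standard facts which were used in sections \ref{s1} and
\ref{s3}.

\begin{lem}\label{spinor}
Let $\g\subset\so(E)$ be of Ricci-flat type. Then $\g$ contains no element of rank
two, and every algebraic curvature tensor on $E$ with values in $\g$ has zero
Ricci tensor.
\end{lem}

\begin{proof}
Each of the algebras (\ref{rf}) annihilates a non-zero spinor $\psi$
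\cite{Wan89}. An element of rank two acts on spinors as a non-zero multiple of
the Clifford product of two orthonormal vectors, which is invertible. So it does
not lie in $\g$.

For a curvature tensor $\cal R$ and an orthonormal basis $e_a$, the Bianchi
identity shows that $\sum_ae_a\cdot{\cal R}(u,e_a)\cdot\psi$ is a fixed non-zero
multiple of $\mathrm{Ric}(u)\cdot\psi$. If $\cal R$ has values in $\g$, the sum
vanishes, and so $\mathrm{Ric}(u)=0$.
\end{proof}

The subgroup in the next lemma is the principal three-dimensional subgroup
\cite{Kos59}.

\begin{lem}\label{principal}
Let $V=\R^7$. The group $G_2\subset SO(V)$ contains a subgroup $K\cong SO(3)$, with
Lie algebra $\mf k$ and a circle subgroup $K_0$, which has the following
properties.
\begin{enumerate}
\item $V$ is an irreducible $K$-module. So $V^\C=V_{-3}\oplus\dots\oplus V_3$, where
$V_j$ is the line of $K_0$-weight $j$.
\item Let $0\neq Z\in\mf k$ be orthogonal to the Lie algebra of $K_0$, and let $Z'$
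be the part of $Z$ which interchanges $V_1\oplus V_{-1}$ and $V_2\oplus V_{-2}$.
Then $Z'\in\g_2$ and $Z'\notin\mf k$.
\item The only $K$-invariant subalgebras of $\g_2$ are $0$, $\mf k$ and $\g_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_1$ be the short and $\alpha_2$ the long simple root of $\g_2^\C$. Choose
root vectors $e_1,e_2$, and let $f_1,f_2$ be their Hermitian adjoints on $V^\C$. We
scale them so that $e=e_1+e_2$, $f=f_1+f_2$ and $h=[e,f]$ satisfy
$\alpha_1(h)=\alpha_2(h)=2$. This is possible because the sum of the positive
coroots is a positive combination of the simple coroots. Then $e,f,h$ form an
$\mf{sl}_2$-triple. Let $\mf k$ be spanned by $ih$ and the elements $ze-\bar zf$,
$z\in\C$, and let $K_0$ be generated by $ih$.

1.) The weights of $V^\C$ are $0$, $\pm\alpha_1$, $\pm(\alpha_1+\alpha_2)$ and
$\pm(2\alpha_1+\alpha_2)$. On $h$ they take the values $0,\pm2,\pm4,\pm6$. So $V$ is
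irreducible and $K\cong SO(3)$.

2.) From this list of weights we see that $e_2$ annihilates every $V_j$ except
$V_1$ and $V_{-2}$, and that $e_1$ annihilates these two. Hence $e_2$ is exactly the
part of $e$ which maps $V_1$ to $V_2$ and $V_{-2}$ to $V_{-1}$. For $Z=ze-\bar zf$
this gives $Z'=ze_2-\bar zf_2$, which lies in $\g_2$ but not in $\mf k$.

3.) The positive roots have the heights $1,1,2,3,4,5$. So $\g_2=\mf k\oplus\mf m$
with an irreducible $K$-module $\mf m$ of dimension $11$. If $\mf m$ were a
subalgebra, it would be an ideal of the simple algebra $\g_2$.
\end{proof}

\end{document}
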